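\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A\arabic{lem}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\su}{\overline{s}}
\newcommand{\sd}{\underline{s}}
\title{The limits of information criteria\\ for multistep ahead predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For one-step ahead predictions, the Kullback--Leibler risk of a Bayesian predictive distribution can be estimated for essentially every model and prior. We determine what remains possible when $N$ data are used to predict $M=cN$ target variables jointly. In the Gaussian limit experiment, the risk has an unbiased estimator if and only if the prior is Gaussian, possibly degenerate or flat. Hence no multistep analogue of WAIC with bounded variance is locally asymptotically unbiased unless the rescaled prior is asymptotically flat. For every non-Gaussian prior of polynomial growth, bias $b$ costs variance $b^{-2M/N+o(1)}$, and with $d$ independent groups the minimax error per group is $d^{-N/\{2(N+M)\}+o(1)}$. We construct a criterion attaining these rates. For log-concave priors in high dimensions, the risk can be estimated consistently when $M/N\to0$. For every fixed $c>0$, however, there are two nested convex models, both containing the truth, between which no rule selects efficiently.
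\end{abstract}

\section{Introduction}

Suppose that we observe independent data $x^{(N)}=(x_1,\ldots,x_N)$ and must issue a joint distribution for future target variables $y^{(M)}=(y_1,\ldots,y_M)$, where the ratio $c=M/N$ does not tend to zero. The data and the target variables may have different distributions, governed by a common unknown parameter $\theta$. We identify a candidate model and its prior with a measure $\pi$ on the parameter space of the full model. The candidate gives the Bayesian predictive distribution
\[
q_\pi(y^{(M)}|x^{(N)})=\frac{\int q(y^{(M)}|\theta)p(x^{(N)}|\theta)\pi(\dd\theta)}{\int p(x^{(N)}|\theta)\pi(\dd\theta)} .
\]

Curve fitting is a typical case. A curve is observed with noise at $N$ points and is to be predicted at $M$ other points. A candidate may delete some basis functions, shrink the coefficients with a Laplace or spike-and-slab prior, impose a shape constraint, or restrict the curve to a nonlinear family.

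Candidates are compared through the Kullback--Leibler risk
\[
R_\pi(\theta)=\E_\theta\log\frac{q(y^{(M)}|\theta)}{q_\pi(y^{(M)}|x^{(N)})}.
\]
Following \citet{Akaike}, one estimates this risk and selects the candidate with the smallest estimate. For $M=1$ the method is very general. Leave-one-out cross-validation is exactly unbiased for the expected log loss at sample size $N-1$ in every i.i.d.\ model, and WAIC is asymptotically equivalent to it even in singular models \citep{Watanabe10}. For $M=cN$, \citet{YK} derived an asymptotically unbiased criterion, MSPIC, for regular models under local misspecification. The natural next goal is a multistep criterion that applies as widely as the one-step criteria do.

In this paper, we show that there is no such criterion, and we find the best possible substitute. There are three regimes.
\begin{enumerate}
\item An unbiased criterion exists exactly for Gaussian priors, including flat priors on subspaces. For analytic models this means that the locally flat case covered by MSPIC is the only case with a locally asymptotically unbiased criterion of bounded variance.
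\item For every other prior of polynomial growth, the optimal trade-off between bias and variance is a power law. When the data and the target variables are identically distributed, its exponent depends on $M/N$ and not on the prior. This determines the minimax rate of risk estimation and of model selection for product priors.
\item For log-concave priors that are not products, the error of every criterion can be of the same order as the risk, for every $c>0$.
\end{enumerate}

The risk involves the marginal likelihood of all $N+M$ observations, so estimating it requires removing noise from the data. We show that the complex zeros of the marginal likelihood obstruct this. The main technical result is that one such zero forces the log marginal likelihood to have Fourier mass in \emph{every} thin shell of high frequencies.

Section 2 fixes the notation. Section 3 treats unbiased and nearly unbiased criteria, including those for singular models. Section 4 treats minimax risk estimation and model selection in high dimensions. Section 5 gives examples, and Section 6 concludes. The longer proofs are in the appendix.

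\section{Notations and Assumptions}

Let $\phi_A$ be the density of $N_k(0,A)$. Except in Theorem \ref{singular}, we work in the experiment
\begin{equation}\label{model}
X\sim N_k(\theta,I),\qquad Y\sim N_k(\theta,\Gamma^{-1}),
\end{equation}
where the data $X$ and the target $Y$ are independent, and $\Gamma$ is positive definite. The matrix $\Gamma$ is the Fisher information of the target variables in units of that of the data. Experiment (\ref{model}) is exact for Gaussian regression with known variance, and it is the limit experiment under local misspecification. In the \emph{i.i.d.\ case}, $\Gamma=cI$ with $c=M/N$. A general $\Gamma$ describes extrapolation.

We write $c_-$ and $c_+$ for the smallest and largest eigenvalues of $\Gamma$, and put
\[
S=(I+\Gamma)^{-1},\qquad \su=\frac1{1+c_-},\qquad \sd=\frac1{1+c_+}.
\]
In the i.i.d.\ case $\su=\sd=N/(N+M)$. The pooled statistic $W=S(X+\Gamma Y)$ has the distribution $N_k(\theta,S)$, and $X-W\sim N_k(0,I-S)$ is independent of $W$.

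A \emph{prior} is a nonzero Borel measure $\pi$ on $\R^k$ such that $m_\pi=\phi_I*\pi$ is finite everywhere. We put $\bar m_\pi=\phi_S*\pi$. The identity $\phi_I(x-\theta)\phi_{\Gamma^{-1}}(y-\theta)=\phi_S(w-\theta)\phi_{I+\Gamma^{-1}}(x-y)$ gives, as in \citet{GLX},
\begin{equation}\label{risk}
R_\pi(\theta)=\tfrac12\log|I+\Gamma|-\E_\theta\log\bar m_\pi(W)+\E_\theta\log m_\pi(X).
\end{equation}

A prior is \emph{tempered} if $\pi(|\theta|\le r)$ grows at most polynomially in $r$. It is of \emph{Gaussian type} if it is carried by an affine subspace and has density $e^{Q}$ with respect to Lebesgue measure there, where $Q$ is a polynomial of degree at most two. Point masses, normal priors and flat priors on subspaces are of Gaussian type.

A criterion need only estimate differences of risks. For two priors $\pi_1,\pi_2$ we write $m_j=m_{\pi_j}$ and $\bar m_j=\bar m_{\pi_j}$, and put
\[
g=\log(\bar m_2/\bar m_1),\qquad g_0=\log(m_2/m_1).
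\]
By (\ref{risk}),
\begin{equation}\label{diff}
D(\theta):=R_{\pi_1}(\theta)-R_{\pi_2}(\theta)=\E_\theta g(W)-\E_\theta g_0(X).
\end{equation}
Lebesgue measure on $\R^k$ has constant risk, so taking it as $\pi_2$ gives the problem of estimating $R_{\pi_1}$ itself. We call the pair $(\pi_1,\pi_2)$ \emph{quadratic} if $g$ is a polynomial of degree at most two.

Finally, $v(\theta)=1+|\theta|^2$. For tempered priors, $g$, $g_0$ and $D$ are $O(v)$. The letter $C$ denotes a positive constant that may change from line to line.

\section{Unbiased criteria for multistep ahead predictions}

We first characterize the priors that admit an unbiased criterion. We then compute the price of a small bias for the other priors, and transfer both results to singular models.

\begin{thm}\label{rigid}
Let $R_{\pi_1}$ and $R_{\pi_2}$ be finite on a nonempty open set $U$. There is a statistic $\delta(X)$ with $\E_\theta|\delta|<\infty$ and $\E_\theta\delta=D(\theta)$ for all $\theta\in U$ if and only if the pair $(\pi_1,\pi_2)$ is quadratic. In that case one can take
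\begin{equation}\label{quad}
\delta=g-\tfrac12\mathrm{tr}\{(I-S)\nabla^2g\}-g_0 .
\end{equation}
If $\pi_2$ is of Gaussian type, the pair is quadratic if and only if $\pi_1$ is of Gaussian type. In particular, $R_\pi$ has an unbiased estimator if and only if $\pi$ is of Gaussian type.
\end{thm}

\begin{rem}
The risk of a plug-in predictive distribution in (\ref{model}) is a quadratic risk. So is the limit of $R_\pi/c$ as $c\to0$ in the i.i.d.\ case. The unbiased risk estimate of \citet{Stein} applies to both under mild integrability conditions. Theorem \ref{rigid} shows that nothing of this generality survives for Bayesian predictive distributions at any positive $c$. Two classical facts enter the proof. Only entire functions of a normal mean have unbiased estimators \citep[see][]{Stefanski}, and a zero-free entire characteristic function of order at most two is normal \citep[see][]{Lukacs}.
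\end{rem}

\begin{cor}\label{adm}
In the i.i.d.\ case with $k\ge3$, no predictive distribution is admissible, is minimax, and has an unbiased estimator of its risk.
\end{cor}

\begin{proof}
Every admissible predictive distribution is $q_\pi$ for some prior $\pi$ \citep[Theorem 5]{BGX}. If it is minimax, its risk is at most $\frac k2\log(1+c)$, the risk of the flat prior. If the risk has an unbiased estimator, then $\pi$ is of Gaussian type by Theorem \ref{rigid}.

In suitable orthonormal coordinates, $\pi$ is then a product of point masses and of densities $\exp(\beta_j\theta_j-\alpha_j\theta_j^2/2)$ with $\alpha_j>-1$. The predictive distribution is normal with fixed covariance. Its mean has unbounded bias unless there is no point mass and every $\alpha_j$ vanishes. In the remaining case, (\ref{risk}) gives the risk $\frac k2\log(1+c)+c|\beta|^2/\{2(1+c)\}$, so $\beta=0$. But the flat prior is inadmissible for $k\ge3$ \citep{Komaki}.
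\end{proof}

We now allow a small bias. For tempered priors, define
\[
\mathcal V(b)=\inf\Big\{\sup_\theta\frac{\Var_\theta(\delta)}{v(\theta)^2}\ :\ |\E_\theta\delta-D(\theta)|\le b\,v(\theta)\ \text{for all }\theta\in\R^k\Big\}.
\]
Fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $T\ge1$ we propose the criterion
\begin{equation}\label{crit}
\delta_T=K_T*g-g_0,\qquad
K_T(x)=\frac1{(2\pi)^k}\int \eta(|\xi|-T)\,e^{\xi^\top(I-S)\xi/2}e^{i\xi\cdot x}\dd\xi .
\end{equation}
It uses the candidates only through their marginal likelihoods.

\begin{thm}\label{tradeoff}
Let $(\pi_1,\pi_2)$ be a pair of tempered priors that is not quadratic. As $b\to0$,
\[
b^{-2c_-+o(1)}\le\mathcal V(b)\le b^{-2c_++o(1)},
\]
and the upper bound is attained by $\delta_T$ with a suitable $T$. In the i.i.d.\ case,
\[
\mathcal V(b)=b^{-2M/N+o(1)} .
\]
\end{thm}

Next we consider local misspecification. Let the data and the target variables be i.i.d.\ samples from two minimal exponential families
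\[
\exp\{\omega\cdot t(x)-\psi(\omega)\}\quad\text{and}\quad\exp\{\omega\cdot\tilde t(y)-\tilde\psi(\omega)\},
\]
where $\omega$ ranges over an open convex set $\Omega\subset\R^k$. A candidate is a probability measure $\pi$ with compact support in $\Omega$. Fix a point of its support. After affine changes of the parameter and the statistics, this point is $0$, the functions $\psi,\tilde\psi$ and their gradients vanish at $0$, and $\nabla^2\psi(0)=I$. Let $M/N\to c>0$ and $\Gamma=c\nabla^2\tilde\psi(0)$. We write $\E_h$ and $R_N(h)$ for the expectation and for the risk of $q_\pi$ at $\omega=h/\sqrt N$.

We assume that for some $\lambda\ge0$,
\begin{equation}\label{rv}
\lim_{\varepsilon\to0}\frac{\pi(|\omega|\le r\varepsilon)}{\pi(|\omega|\le\varepsilon)}=r^{2\lambda}\qquad(r>0).
\end{equation}
This holds for a real analytic model on a compact semianalytic parameter set with a smooth positive prior density, and $\lambda$ is then the learning coefficient \citep[Section 7.1]{Watanabe09}. Put $\pi_N(A)=\pi(A/\sqrt N)/\pi(|\omega|\le1/\sqrt N)$. We call the vague limit points of $\pi_N$ \emph{tangent measures}; at least one exists. A tangent measure is \emph{flat} if it is a multiple of Lebesgue measure on a linear subspace of dimension $2\lambda$.

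\begin{thm}\label{singular}
Assume (\ref{rv}), and let $\delta_N$ be a function of the data.
\begin{enumerate}
\item[(a)] If $\E_h\delta_N-R_N(h)\to0$ and $\limsup_N\E_h\delta_N^2<\infty$ for every $h$, then every tangent measure is flat. In particular, $2\lambda$ is an integer.
\item[(b)] If $\pi_N$ converges to a flat measure, then a criterion with the properties in (a) exists.
\item[(c)] Suppose that some tangent measure is not flat. If for every $h$
\[
\limsup_N|\E_h\delta_N-R_N(h)|\le b\,v(h),\qquad\limsup_N\Var_h(\delta_N)\le V\,v(h)^2,
\]
then $V\ge b^{-2c_-+o(1)}$ as $b\to0$.
\end{enumerate}
\end{thm}

\begin{rem}
The criterion in (b) is MSPIC in local coordinates; see Section 5.1. Parts (a) and (c) hold even if the criterion is tailored to the point under study. They apply equally to the difference between the risks of the candidate and of the full model, because the latter tends to a constant. \citet{LW} and \citet{MAR} studied the nonuniform bias of AIC near singularities and boundaries and proposed corrections. The passage to a limit experiment to rule out locally unbiased estimation follows \citet{HP}. Their obstruction is a failure of differentiability. Here the limiting risk is real analytic, and the obstruction lies off the real axis.
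\end{rem}

\section{Optimal criteria and model selection in high dimensions}

We now drop the requirement of unbiasedness. For two candidates, let $L_j(\theta,X)$ be the Kullback--Leibler loss of the $j$-th predictive distribution, and let $R_j(\theta)=\E_\theta L_j$. For a parameter set $\Theta_d$, define the minimax error of a criterion and the minimax regret of a selection rule $\hat\jmath(X)\in\{1,2\}$ by
\begin{align*}
e_d&=\inf_\delta\sup_{\theta\in\Theta_d}\E_\theta\big|\delta(X)-\{R_1(\theta)-R_2(\theta)\}\big|,\\
\rho_d&=\inf_{\hat\jmath}\sup_{\theta\in\Theta_d}\Big\{\E_\theta L_{\hat\jmath}-\min_jR_j(\theta)\Big\}.
\end{align*}
Here $\E_\theta L_{\hat\jmath}$ is the actual risk of the predictive distribution used after selection.

First, take $d$ independent copies of (\ref{model}) with parameters $\theta_1,\ldots,\theta_d\in\R^k$. Let the candidates be the product priors $\pi_1^{\otimes d}$ and $\pi_2^{\otimes d}$, so that the risk difference is $\sum_iD(\theta_i)$.

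\begin{thm}\label{groups}
Let $\pi_1,\pi_2$ be tempered, let $B>0$, and let $\Theta_d=\{\theta:\sum_i|\theta_i|^4\le Bd\}$.
\begin{enumerate}
\item[(a)] If the pair is quadratic, then $e_d$ and $\rho_d$ are $O(\sqrt d)$.
\item[(b)] If the pair is not quadratic, then for all large $d$
\begin{equation}\label{rates}
d^{1-\su/2}\,e^{-C(\log d)^{3/4}}\le e_d\le d^{1-\sd/2}\,e^{C(\log d)^{1/2}} .
\end{equation}
The upper bound also holds for $\rho_d$. The lower bound also holds for $\rho_d$ if $D$ takes both signs and $B$ is large enough. The upper bounds are attained by $\sum_i\delta_T(X_i)$ with $T=\sqrt{\log d}$, and by selection according to its sign.
\end{enumerate}
In the i.i.d.\ case, every pair that is not quadratic therefore satisfies
\[
e_d/d=d^{-N/\{2(N+M)\}+o(1)} .
\]
\end{thm}

\begin{rem}
The upper bound uses standard deconvolution of a linear functional \citep{BC}. \citet{Faridani} obtained polynomial rates in this way for the power of tests at counterfactually larger sample sizes. A power governed by $N/(N+M)$ also occurs in the unseen species problem \citep{OSW,PW}. To our knowledge, the lower bound is new. It holds for each fixed pair of priors and along the whole sequence $d\to\infty$, although the integrand $g$ is real analytic and nothing is assumed about its Fourier transform.
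\end{rem}

Second, take (\ref{model}) with $k=d$ and $\Gamma=cI$, and drop the product structure. A prior is \emph{log-concave} if it has a log-concave Lebesgue density, which may be improper. The flat prior has risk $\frac d2\log(1+c)$, so $cd$ is the natural scale of the risk for $c\le1$.

\begin{thm}\label{convex}
\begin{enumerate}
\item[(a)] Let $c\le1$, let $\pi$ be log-concave with posterior mean $\mu(x)$, and put $\hat r=|\mu(X)-X|^2+2\,\mathrm{div}\,\mu(X)-d$. With an absolute constant $C$, for all $\theta$,
\[
\E_\theta\big|c\hat r/2-R_\pi(\theta)\big|\le C\,(c+d^{-1/2})\{R_\pi(\theta)+cd\}.
\]
\item[(b)] For every $c>0$ there are $\kappa>0$, $a>1$ and convex polytopes $K_d\subset[-1,1]^d$ with the following property. Let the candidates be the uniform priors on $K_d$ and on $[-a,a]^d$, and let $\Theta_d=K_d$. Then both risks are at most $c(1+a)^2d/2$ on $\Theta_d$, and for all large $d$,
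\[
e_d\ge\kappa d,\qquad\rho_d\ge\kappa d .
\]
\end{enumerate}
\end{thm}

\begin{rem}
By (a), the rescaled one-step criterion is consistent for all log-concave priors when $M/N\to0$ and $d\to\infty$. By (b), this cannot be extended to any fixed positive ratio by any criterion. Moreover, in (b) the worst-case ratio of the risk after selection to the smaller of the two risks stays bounded away from one, although both models are correct. The proof combines Theorem \ref{rigid} with the duality of \citet{Barankin} and a random code of the kind used for wiretap channels \citep{Wyner,CK}. The codeword is invisible from $N$ observations but visible to the posterior based on $N+M$ observations.
\end{rem}

\section{Examples}

\subsection{Extrapolation in curve fitting}

Let $x=\Phi\beta+\epsilon$ and $y=\tilde\Phi\beta+\tilde\epsilon$, with standard normal errors and design matrices of full column rank. By sufficiency this is (\ref{model}), with
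\[
\theta=(\Phi^\top\Phi)^{1/2}\beta,\qquad\Gamma=(\Phi^\top\Phi)^{-1/2}\tilde\Phi^\top\tilde\Phi(\Phi^\top\Phi)^{-1/2}.
\]
Consider the flat prior on a subspace with orthogonal projector $\Pi$. The predictive distribution of $Y$ is $N(\Pi X,\Gamma^{-1}+\Pi)$. With $G=(\Gamma^{-1}+\Pi)^{-1}$, the unbiased estimator of twice its risk is
\[
X^\top(I-\Pi)G(I-\Pi)X-\mathrm{tr}\{G(I-\Pi)\}+\log|I+\Gamma\Pi| .
\]
This is the MSPIC of \citet{YK}.

By Theorem \ref{rigid}, there is no unbiased estimator of the risk for Laplace, Student, horseshoe or spike-and-slab priors. There is none for the flat prior on the cone of monotone coefficient sequences, or for a mixture of flat priors on two different subspaces. Theorem \ref{tradeoff} applies to all of these.

\subsection{Singular models}

Theorem \ref{singular}(a) excludes every point at which $2\lambda$ is not an integer. It also excludes the boundary point of a one-sided constraint, where the tangent measure is Lebesgue measure on a half-space.

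For reduced rank models, let the mean of a $p\times q$ standard Gaussian matrix be $A_1A_2^\top$, where $A_1$ and $A_2$ have $r<\min(p,q)$ columns. Give $A_1$ and $A_2$ independent uniform priors on Frobenius balls centred at zero. At the zero matrix, $\lambda>0$, and every tangent measure is invariant under $O(p)\times O(q)$ and is carried by matrices of rank at most $r$. The only invariant subspaces are $\{0\}$ and the whole space, so no tangent measure is flat.

\subsection{Many groups}

Let $\pi_2$ be normal, and let $\pi_1$ be any probability measure with finite variance that is not of Gaussian type. Each Bayesian predictive distribution is strictly better on average under its own prior, so $D$ takes both signs and all of Theorem \ref{groups}(b) applies. In the i.i.d.\ case, accuracy $\varepsilon$ per group requires $\varepsilon^{-2(1+M/N)+o(1)}$ groups. The exponent is $4$ for $M=N$ and $22$ for $M=10N$, whereas $O(\varepsilon^{-2})$ groups suffice to compare two normal priors.

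\section{Discussion and Conclusion}

We have determined how far the estimation of predictive risk extends to multistep ahead predictions. It is exact for priors of Gaussian type. For other product priors it is possible at a rate that deteriorates with $M/N$, and for log-concave priors it can be impossible.

These limits concern risk estimation and selection, and not prediction itself. The equal mixture of $J$ joint predictive densities is at least $1/J$ times each of them. Its risk therefore exceeds the smallest risk by at most $\log J$, for every $\theta$ and $\Gamma$. This is the standard mixture bound \citep[see][]{Yang}. In the settings of Section 4, averaging costs at most $\log2$, while the best selection rule costs $d^{1-N/\{2(N+M)\}+o(1)}$ or a multiple of $d$. When the aim is a joint predictive distribution, candidates should be averaged.

Three limitations remain. When $\Gamma$ is not a multiple of the identity, the exponents in Theorems \ref{tradeoff} and \ref{groups} are only bracketed. The constants in these theorems depend on the priors, and are not uniform near priors of Gaussian type. The polytopes in Theorem \ref{convex}(b) are defined by exponentially many inequalities, so better results may hold for specific convex models.

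\appendix
\section*{Appendix}

We first prove five lemmas and then the theorems. We write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\dd x$, and we repeatedly use the bound
\begin{equation}\label{decay}
(1+|x|)^p|f(x)|\le C_p\sum_{|\alpha|\le p}\|\partial^\alpha\hat f\|_{L^1}.
\end{equation}
For real $x$ and $y$ we have $|\phi_S(x+iy-\theta)|=\phi_S(x-\theta)e^{y^\top S^{-1}y/2}$. Since $S^{-1}-I=\Gamma$ is positive definite, we also have $\phi_S(x-\theta)\le Ce^{C|x|^2}\phi_I(\theta)$. Hence, for every prior, $\bar m_\pi$ extends to an entire function on $\mathbb C^k$, and
\begin{equation}\label{growth}
|\bar m_\pi(x+iy)|\le\bar m_\pi(x)e^{C|y|^2},\qquad|\log\bar m_\pi(x)|\le Cv(x).
\end{equation}
For the lower bound on $\bar m_\pi(x)$, restrict the integral to a ball of positive prior mass. The same argument gives $\log m_\pi\ge-Cv$. Thus $R_\pi(\theta)$ is finite if and only if $\E_\theta|\log m_\pi(X)|<\infty$.

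\begin{lem}\label{entire}
Let $f=O(v)$ be continuous. Suppose that $\E_\theta|\delta(X)|<\infty$ and $\E_\theta\delta(X)=\E_\theta f(W)$ for all $\theta$ in a nonempty open set $U$. Then $f$ extends to an entire function.
\end{lem}

\begin{proof}
Fix $\theta_0\in U$. Since $(I-S)^{-1}-I$ is positive definite, $|\phi_{I-S}(z-x)|\le C\phi_I(x-\theta_0)$ uniformly for $z$ in compact subsets of $\mathbb C^k$. Hence $F(z)=\int\phi_{I-S}(z-x)\delta(x)\dd x$ is entire. We have $F(W)=\E[\delta(X)|W]$, so $\E_\theta(F-f)(W)=0$ on $U$. Completeness of the normal family and continuity give $F=f$ on $\R^k$.
\end{proof}

\begin{lem}\label{zero}
Suppose that the pair $(\pi_1,\pi_2)$ is not quadratic. Then there are a unit vector $u\in\R^k$, a point $z_0\in\mathbb C^k$ and an integer $r\ge0$ such that the functions
\[
H=\bar m_1\bar m_2,\qquad J=\bar m_1\partial_u\bar m_2-\bar m_2\partial_u\bar m_1,
\]
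restricted to the line $z_0+\mathbb Cu$, vanish at $z_0$ to the exact orders $r+1$ and $r$, respectively. Consequently, $g$ has no entire extension.
\end{lem}

\begin{proof}
For real $x$ and $u$, the functions $f_j(t)=\bar m_j(x+tu)$ are positive on $\R$, and by (\ref{growth}) they are entire of order at most two. If they have the same zeros with the same multiplicities, then Hadamard's factorization theorem shows that $g(x+tu)$ is a polynomial in $t$ of degree at most two. If this held for all $x$ and $u$, all third derivatives of $g$ would vanish and the pair would be quadratic.

So for some $x$, $u$ and $t_0\in\mathbb C$, the orders $r_1,r_2$ of $f_1,f_2$ at $t_0$ differ. Then $f_1f_2$ has order $r_1+r_2$ at $t_0$, and $f_1f_2'-f_2f_1'$ has order exactly $r_1+r_2-1$. Take $z_0=x+t_0u$ and $r=r_1+r_2-1$.

On $\R^k$ we have $J=H\partial_ug$. If $g$ had an entire extension, this identity would hold on $\mathbb C^k$, and $J$ would vanish to order at least $r+1$.
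\end{proof}

The next lemma is the quantitative form of Lemma \ref{zero}. It gives a perturbation that changes the risk much more than it changes the distribution of the data.

\begin{lem}\label{witness}
Let $(\pi_1,\pi_2)$ be tempered and not quadratic, and let $p\ge k+3$ be an integer. There is $C_0$ such that for every large $T$ there is a real Schwartz function $\sigma_T$ with $\int\sigma_T=0$, $\int D\sigma_T=1$, and
\begin{align}
|\sigma_T(\theta)|&\le\exp\{\su T^2/2+C_0T^{3/2}\}(1+|\theta|)^{-p},\label{w1}\\
|(\phi_I*\sigma_T)(x)|&\le\exp\{-(1-\su)T^2/2+C_0T^{3/2}\}(1+|x|)^{-p}.\label{w2}
\end{align}
\end{lem}

\begin{proof}
Take $u,z_0,r$ from Lemma \ref{zero}, and multiply both $H$ and $J$ by $e^{-z\cdot z}$ without changing their names. This preserves the orders of vanishing and the identity $J=H\partial_ug$ on $\R^k$. The functional $\Lambda F=\partial_u^rF(z_0)$ therefore satisfies
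\begin{equation}\label{kill}
\Lambda J\ne0,\qquad\Lambda(HF)=0\quad\text{for every entire }F.
\end{equation}
Since the priors are tempered, $\bar m_j$ grows at most polynomially on $\R^k$. By (\ref{growth}) and Cauchy's estimates,
\[
|H(x+iy)|+|J(x+iy)|\le Ce^{-|x|^2/2+C|y|^2}.
\]
Shifting the contour in the Fourier integral gives $a_0>0$ such that for every multi-index $\alpha$,
\begin{equation}\label{gauss}
|\partial^\alpha\hat H(\xi)|+|\partial^\alpha\hat J(\xi)|\le C_\alpha e^{-a_0|\xi|^2}.
\end{equation}
Put $\ell(\xi)=(2\pi)^{-k}(iu\cdot\xi)^re^{i\xi\cdot z_0}$, so that $|\ell(\xi)|\le Ce^{C|\xi|}$. If $F$ is an entire function, integrable on $\R^k$, whose Fourier transform has Gaussian decay, then the inversion formula extends to complex arguments and gives $\Lambda F=\int\hat F\ell$.

\emph{Step 1: a test function that detects $g$.} Define the Schwartz function
\[
\chi_T(x)=H(x)\int_{|\xi|\le T}\ell(\xi)e^{-i\xi\cdot x}\dd\xi .
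\]
Integration by parts and the identity $J=H\partial_ug$ give, as $T\to\infty$,
\begin{equation}\label{detect}
\int g\,\partial_u\chi_T=-\int_{|\xi|\le T}\hat J\ell\ \longrightarrow\ -\Lambda J\ne0 .
\end{equation}

\emph{Step 2: its spectrum lies near the sphere of radius $T$.} By (\ref{kill}), for every real $\zeta$,
\[
\int_{\R^k}\ell(\xi)\hat H(\xi+\zeta)\dd\xi=\Lambda(He^{-i\zeta\cdot z})=0 .
\]
Hence
\[
\hat\chi_T(\zeta)=\int_{|\xi|\le T}\ell(\xi)\hat H(\xi+\zeta)\dd\xi=-\int_{|\xi|>T}\ell(\xi)\hat H(\xi+\zeta)\dd\xi .
\]
Use the first expression when $|\zeta|\ge T$ and the second when $|\zeta|<T$. In both cases $|\xi+\zeta|\ge\big||\zeta|-T\big|$ and $|\ell(\xi)|\le Ce^{CT+C|\xi+\zeta|}$ on the domain of integration. Differentiating under the integral sign and using (\ref{gauss}), we obtain
\begin{equation}\label{shell}
|\partial^\alpha\hat\chi_T(\zeta)|\le C_\alpha\exp\{CT-a_0(|\zeta|-T)^2/2\}.
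\end{equation}

\emph{Step 3: restriction to a shell.} For a constant $A\ge1$, define $f_T$ by
\[
\hat f_T(\zeta)=\eta\Big(\frac{\big||\zeta|-T\big|}{A\sqrt T}-1\Big)\,\widehat{\partial_u\chi_T}(\zeta).
\]
For large $T$ the cutoff is smooth, and its derivatives of each order are bounded uniformly in $T$ and $A$. It equals one when $\big||\zeta|-T\big|\le A\sqrt T$ and vanishes when $\big||\zeta|-T\big|\ge2A\sqrt T$. By (\ref{decay}) and (\ref{shell}),
\[
|\partial_u\chi_T(x)-f_T(x)|\le\exp\{CT-a_0A^2T/4\}(1+|x|)^{-p},
\]
where $C$ does not depend on $A$. Fix $A$ so large that the exponent tends to $-\infty$. Since $g=O(v)$ and $p\ge k+3$, (\ref{detect}) gives $\int gf_T\to-\Lambda J$.

\emph{Step 4: deconvolution.} Define $\tau_T$ by $\hat\tau_T(\zeta)=e^{\zeta^\top S\zeta/2}\hat f_T(\zeta)$. Then $\phi_S*\tau_T=f_T$ and $\int\tau_T=\hat\tau_T(0)=0$. The Fourier transform of $\phi_I*\tau_T$ is $e^{-\zeta^\top(I-S)\zeta/2}\hat f_T(\zeta)$.

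On the support of $\hat f_T$ we have $|\zeta|^2=T^2+O(T^{3/2})$, and the derivatives of $\hat f_T$ up to order $p$ are at most $e^{CT}$. Since $\zeta^\top S\zeta\le\su|\zeta|^2$, (\ref{decay}) shows that $\tau_T$ satisfies (\ref{w1}) and (\ref{w2}). In particular, $\int g_0\,(\phi_I*\tau_T)\to0$. By (\ref{diff}),
\[
\int D\tau_T=\int gf_T-\int g_0\,(\phi_I*\tau_T)\ \longrightarrow\ -\Lambda J\ne0 .
\]
Take $\sigma_T=\mathrm{Re}(\tau_T/\int D\tau_T)$ and enlarge $C_0$.
\end{proof}

\begin{lem}\label{upper}
For tempered priors and $T\ge1$, the criterion (\ref{crit}) satisfies
\[
|\E_\theta\delta_T-D(\theta)|\le e^{-\sd T^2/2+CT}v(\theta),\qquad|\delta_T(x)|\le e^{(1-\sd)T^2/2+CT}v(x).
\]
\end{lem}

\begin{proof}
By (\ref{diff}), the bias is $(\phi_I*K_T-\phi_S)*g$. The kernel in parentheses has Fourier transform $\{\eta(|\xi|-T)-1\}e^{-\xi^\top S\xi/2}$, which vanishes for $|\xi|\le T$. The transform of $K_T$ vanishes for $|\xi|\ge T+1$. Since $\xi^\top S\xi\ge\sd|\xi|^2$, (\ref{decay}) with $p=k+3$ gives
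\[
\int v\,|\phi_I*K_T-\phi_S|\le e^{-\sd T^2/2+CT},\qquad\int v\,|K_T|\le e^{(1-\sd)T^2/2+CT}.
\]
Now use $g,g_0=O(v)$ and $v(x-y)\le2v(x)v(y)$.
\end{proof}

The last lemma is a version of Le Cam's two-prior argument. In the setting of Section 4, put $Z=L_1-L_2$.

\begin{lem}\label{lecam}
For each $d$, let $\mu_0,\mu_1$ be distributions of $\theta$. Let $Q_0,Q_1$ be the resulting laws of the data, and let $\E_0,\E_1$ be the joint expectations. Suppose that $\mu_i(\Theta_d)\to1$ for $i=0,1$, that $\mathrm{TV}(Q_0,Q_1)\to0$, and that for some $z_d\in\R$ and $\kappa_d>0$,
\begin{equation}\label{sep}
\E_0(Z-z_d+\kappa_d)_++\E_1(z_d+\kappa_d-Z)_+=o(\kappa_d).
\end{equation}
Then $e_d\ge(1-o(1))\kappa_d$. If $z_d=0$, then also $\rho_d\ge(1/2-o(1))\kappa_d$.
\end{lem}

\begin{proof}
Conditioning $\mu_i$ on $\Theta_d$ preserves the assumptions, so we may suppose that $\mu_i(\Theta_d)=1$. By Jensen's inequality, (\ref{sep}) also holds with $Z$ replaced by $\E_\theta Z=R_1-R_2$. Hence, for any $\delta$,
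\begin{align*}
\sum_{i=0,1}\E_i|\delta-(R_1-R_2)|&\ge\E_0(\delta-z_d+\kappa_d)_++\E_1(z_d+\kappa_d-\delta)_+-o(\kappa_d)\\
&\ge2\kappa_d\{1-\mathrm{TV}(Q_0,Q_1)\}-o(\kappa_d).
\end{align*}
If $z_d=0$, the average regrets under $\mu_0$ and $\mu_1$ are at least $\E_0(L_{\hat\jmath}-L_1)$ and $\E_1(L_{\hat\jmath}-L_2)$, respectively. Their sum is at least
\[
\E_0[-Z1\{\hat\jmath=2\}]+\E_1[Z1\{\hat\jmath=1\}]\ge\kappa_d\{Q_0(\hat\jmath=2)+Q_1(\hat\jmath=1)\}-o(\kappa_d),
\]
and the expression in braces is at least $1-\mathrm{TV}(Q_0,Q_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
If $\delta$ is unbiased on $U$, then $\delta+g_0$ is unbiased for $\E_\theta g(W)$ on $U$. By Lemma \ref{entire}, $g$ has an entire extension, and by Lemma \ref{zero} the pair is quadratic. Conversely, if $g$ is quadratic, then $\E_\theta g(X)=\E_\theta g(W)+\frac12\mathrm{tr}\{(I-S)\nabla^2g\}$, so (\ref{quad}) is unbiased.

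For the remaining claims, put $\pi'(\dd\theta)=e^{-\theta^\top S^{-1}\theta/2}\pi(\dd\theta)$. This is a finite measure, and
\[
\bar m_\pi(w)=C\,e^{-w^\top S^{-1}w/2}\int e^{w^\top S^{-1}\theta}\pi'(\dd\theta).
\]
By uniqueness of moment generating functions, $\log\bar m_\pi$ is a polynomial of degree at most two if and only if $\pi'$ is proportional to a possibly degenerate normal law. This holds if and only if $\pi$ is of Gaussian type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tradeoff}]
For the upper bound, choose $T$ in Lemma \ref{upper} with $e^{-\sd T^2/2+CT}=b$. Then $T^2\sim2\log(1/b)/\sd$. The variance is at most $b^{-2(1-\sd)/\sd+o(1)}v(\theta)^2$, and $(1-\sd)/\sd=c_+$.

For the lower bound, let $b\le1$, and let $\delta$ have bias at most $bv$ and variance at most $Vv^2$. Then $\E_\theta|\delta|\le C(1+\sqrt V)v(\theta)$. Put $p=k+3$ and $w(x)=(1+|x|)^{-p}$. Since $w\le C\phi_I*w$,
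\[
\int|\delta|w\le C\int\E_\theta|\delta|\,w(\theta)\dd\theta\le C(1+\sqrt V).
\]
Lemma \ref{witness} now gives
\begin{align*}
1&=\int(D-\E_\theta\delta)\sigma_T+\int\delta\,(\phi_I*\sigma_T)\\
&\le Cb\,e^{\su T^2/2+C_0T^{3/2}}+C(1+\sqrt V)\,e^{-(1-\su)T^2/2+C_0T^{3/2}} .
\end{align*}
Choose $T$ so that the first term equals $1/2$. Then $T^2\sim2\log(1/b)/\su$, and the inequality gives $\sqrt V\ge b^{-(1-\su)/\su+o(1)}=b^{-c_-+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
By (\ref{rv}), $\pi(|\omega|\le2\varepsilon)\le C\pi(|\omega|\le\varepsilon)$ for all $\varepsilon>0$. Hence $\pi_N(|\theta|\le r)\le C(1+r)^{p}$ for some $p$, uniformly in $N$, and tangent measures exist. Fix one, $\nu$, and pass to a subsequence along which $\pi_N\to\nu$. By (\ref{rv}),
\begin{equation}\label{power}
\nu(|\theta|\le r)=r^{2\lambda}\qquad(r>0).
\end{equation}

\emph{Step 1: convergence of the risk.} Put $\xi_N=N^{-1/2}\sum_it(x_i)$ and $\tilde\xi_N=N^{-1/2}\sum_j\tilde t(y_j)$, and define
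\begin{align*}
Z_N(\xi)&=\int\exp\{\theta\cdot\xi-N\psi(\theta/\sqrt N)\}\pi_N(\dd\theta),\\
\bar Z_N(\xi)&=\int\exp\{\theta\cdot\xi-(N\psi+M\tilde\psi)(\theta/\sqrt N)\}\pi_N(\dd\theta).
\end{align*}
Taking likelihood ratios with respect to $\omega=0$ gives
\[
R_N(h)=\E_h[h\cdot\tilde\xi_N]-M\tilde\psi(h/\sqrt N)-\E_h\log\bar Z_N(\xi_N+\tilde\xi_N)+\E_h\log Z_N(\xi_N).
\]
On the support of $\pi$ we have $|\omega|^2/C\le\psi(\omega)\le C|\omega|^2$ and $0\le\tilde\psi(\omega)\le C|\omega|^2$. Together with the polynomial bound on $\pi_N$, this shows that, locally uniformly in $\xi$,
\[
Z_N(\xi)\to\int e^{\theta\cdot\xi-|\theta|^2/2}\nu(\dd\theta),\qquad\bar Z_N(\xi)\to\int e^{\theta\cdot\xi-\theta^\top(I+\Gamma)\theta/2}\nu(\dd\theta).
\]
Using also $\pi_N(|\theta|\le1)=1$, we get $|\log Z_N|+|\log\bar Z_N|\le Cv$ uniformly in $N$.

Under $h$, the pair $(\xi_N,\tilde\xi_N)$ has bounded fourth moments and converges in law to $(X,\Gamma Y)$ of (\ref{model}) with $\theta=h$. The first two terms of $R_N(h)$ together tend to $h^\top\Gamma h/2$. The limit of $R_N(h)$ is thus the same likelihood ratio expression in the experiment (\ref{model}), so $R_N(h)\to R_\nu(h)$.

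\emph{Step 2: convergence of the criterion.} Assume the conditions of (a) or (c). Along a further subsequence, $(\delta_N,\xi_N)$ converges in law under $h=0$, say to $(\delta_\infty,X)$. The log likelihood ratio of the data is $h\cdot\xi_N-|h|^2/2+o(1)$. By Le Cam's third lemma \citep[Theorem 6.6]{vdV}, the pair converges under every $h$. In the limit, $X\sim N_k(h,I)$, and the conditional law of $\delta_\infty$ given $X$ does not depend on $h$.

Put $\delta(X)=\E[\delta_\infty|X]$. Second moments are bounded, so $\E_h\delta=\lim\E_h\delta_N$. Jensen's inequality and Fatou's lemma give $\Var_h(\delta)\le\liminf\Var_h(\delta_N)$.

\emph{Step 3: a tangent measure of Gaussian type is flat.} Let $\nu$ have density $e^Q$ on an affine subspace of dimension $j$. By (\ref{power}), the subspace contains $0$, and letting $r\to0$ gives $j=2\lambda$. Thus $\nu(|\theta|\le r)/r^j$ is constant.

If $Q$ were unbounded above, it would grow at least linearly along some ray, and $\nu(|\theta|\le r)$ would grow faster than any power of $r$. If $Q$ were bounded above and nonconstant, it would tend to $-\infty$ along almost every ray, and $\nu(|\theta|\le r)/r^j$ would tend to zero. Hence $Q$ is constant.

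\emph{Conclusion.} Under (a), $\delta$ is unbiased for $R_\nu$, so $\nu$ is flat by Theorem \ref{rigid} and Step 3. Under (c), choose $\nu$ not flat. By Step 3 it is not of Gaussian type, and we apply Theorem \ref{tradeoff} to $\nu$ and Lebesgue measure. For (b), let $\delta$ be the quadratic polynomial that is unbiased for $R_\nu$, and take $\delta_N=\delta(\xi_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
The loss difference is a sum $Z=\sum_iz(\theta_i,X_i)$, where $z(\theta,x)=\E_\theta[g(W)|X=x]-g_0(x)$. We have $|z(\theta,x)|\le C\{v(\theta)+v(x)\}$, so $\Var_\theta(Z)=O(d)$ uniformly on $\Theta_d$.

\emph{Upper bounds.} On $\Theta_d$ we have $\sum_iv(\theta_i)^2=O(d)$. In case (a), the sum over $i$ of the estimators (\ref{quad}) is unbiased and has variance $O(d)$. In case (b), take $T^2=\log d$. By Lemma \ref{upper}, both the bias and the standard deviation of $\sum_i\delta_T(X_i)$ are at most $d^{1-\sd/2}e^{CT}$.

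Given a criterion $\delta$, select $\hat\jmath=2$ if $\delta>0$ and $\hat\jmath=1$ otherwise. Then $L_{\hat\jmath}-L_j\le|\delta-Z|$ for $j=1,2$. So the regret is at most $\E_\theta|\delta-\E_\theta Z|+O(\sqrt d)$.

\emph{Lower bounds.} Let $p=k+5$, and let $\nu_{\theta',\tau}$ be the probability density proportional to $(1+|\theta-\theta'|^2/\tau^2)^{-p/2}$. For estimation, take $\nu=\nu_{0,\tau}$ with $\tau$ so small that $\int|\theta|^4\nu\le B/2$.

For selection, choose points with $D(\theta')<0<D(\theta'')$. For small $\tau$, a mixture $\nu$ of $\nu_{\theta',\tau}$ and $\nu_{\theta'',\tau}$ satisfies $\int D\nu=0$. We then require $B\ge2\int|\theta|^4\nu$. In both cases, for some $a_1>0$, both $\nu$ and $\phi_I*\nu$ are at least $a_1(1+|\cdot|)^{-p}$.

Take $\sigma_T$ from Lemma \ref{witness} with $T^2=\log d+\log\log d$, and put
\[
\varepsilon=\tfrac12a_1\exp\{-\su T^2/2-C_0T^{3/2}\},\qquad\nu_0=\nu-\varepsilon\sigma_T,\qquad\nu_1=\nu+\varepsilon\sigma_T .
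\]
By (\ref{w1}), $\nu_0$ and $\nu_1$ are probability densities between $\nu/2$ and $3\nu/2$. Let $\mu_i=\nu_i^{\otimes d}$. The variables $|\theta_j|^4$ are uniformly integrable, with mean at most $3B/4$, so $\mu_i(\Theta_d)\to1$. By (\ref{w2}),
\[
\chi^2(\phi_I*\nu_1\,\|\,\phi_I*\nu_0)\le8\varepsilon^2\int\frac{(\phi_I*\sigma_T)^2}{\phi_I*\nu}\le Ce^{-T^2}=o(1/d).
\]
Hence $\mathrm{TV}(Q_0,Q_1)\to0$.

Put $z_d=d\int D\nu$. Under $\mu_0$ and $\mu_1$, the sum $Z$ has mean $z_d-d\varepsilon$ and $z_d+d\varepsilon$, respectively, and variance $O(d)$. Moreover,
\[
d\varepsilon\ge d^{1-\su/2}e^{-C(\log d)^{3/4}},
\]
which is of larger order than $\sqrt d$ because $\su<1$. Thus (\ref{sep}) holds with $\kappa_d=d\varepsilon$, and Lemma \ref{lecam} gives both lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(a)]
Let $\mu_t(x)$ be the posterior mean given $X_t=x$, where $X_t=\theta+\epsilon/\sqrt t$ and $\epsilon\sim N_d(0,I)$. Put $y_t=|\mu_t(X_t)-\theta|$ and $r_t=\E y_t^2$. Theorem 1 of \citet{BGX}, written in terms of the precision $t$, states that
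\begin{equation}\label{integral}
R_\pi(\theta)=\tfrac12\int_1^{1+c}r_t\,\dd t .
\end{equation}
The posterior is $t$-strongly log-concave. By \citet{BL}, it satisfies the Poincar\'e inequality $\Var(f)\le t^{-1}\E|\nabla f|^2$. Let $\vartheta$ be a draw from it. For $t\ge1$ we obtain $0\preceq\nabla\mu_t=t\,\mathrm{Cov}(\vartheta)\preceq I$, and
\[
|\partial_t\mu_t(x)|=\big|\mathrm{Cov}(\vartheta,|\vartheta-x|^2/2)\big|\le t^{-1}(\E|\vartheta-x|^2)^{1/2}\le|\mu_t(x)-x|+\sqrt d .
\]
Therefore $u_t=y_t+2|\epsilon|+\sqrt d$ satisfies $|u_t'|\le u_t$ for almost every $t\ge1$, and $e^{1-t}\le u_t/u_1\le e^{t-1}$. For $1\le t\le1+c\le2$ this gives
\[
|r_t-r_1|\le Cc(r_1+d),\qquad r_1+d\le C(r_t+d).
\]
By (\ref{integral}),
\begin{equation}\label{curv}
|R_\pi-cr_1/2|\le Cc^2(r_1+d),\qquad c(r_1+d)\le C(R_\pi+cd).
\end{equation}

Put $f(\epsilon)=\mu(\theta+\epsilon)-\theta$, which is $1$-Lipschitz. Then
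\[
\hat r-r_1=(|\epsilon|^2-d)-2(\epsilon\cdot f-\mathrm{div}f)+(|f|^2-r_1).
\]
The second order Stein formula of \citet{BZ} gives
\[
\E(\epsilon\cdot f-\mathrm{div}f)^2=\E\big[|f|^2+\mathrm{tr}\{(\nabla f)^2\}\big]\le r_1+d .
\]
The Gaussian Poincar\'e inequality gives $\Var(|f|^2)\le4r_1$. Hence $\E|\hat r-r_1|\le C\sqrt{r_1+d}\le Cd^{-1/2}(r_1+d)$. Combining this with (\ref{curv}) proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(b)]
By convexity of the Kullback--Leibler divergence, both losses are at most $c(1+a)^2d/2$ for all $\theta\in[-1,1]^d$ and all $X$. This gives the bound on the risks, and it shows that $Z/d$ is bounded.

\emph{Step 1: a one-dimensional perturbation.} In this step $k=1$, and $\theta$ has the uniform law $\nu$ on $[-1,1]$. Put $\bar\mu(w)=\E[\theta|W=w]$. For bounded $f$ with $\E f(\theta)=0$, put
\[
\bar f(x)=\E[f(\theta)|X=x],\qquad\Delta(f)=\E[f(\theta)\bar\mu(W)].
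\]
We claim that $\Delta(f)^2>25\,\E\bar f(X)^2$ for some such $f$.

Suppose not. Then $\bar f\mapsto\Delta(f)$ is a well-defined bounded linear functional on a subspace of $L^2(X)$. By the Riesz theorem there is $\delta\in L^2(X)$ with
\[
\Delta(f)=\E[\bar f(X)\delta(X)]=\E[f(\theta)\delta(X)]\quad\text{for all such }f .
\]
After adding a constant to $\delta$, we get $\E_\theta\delta(X)=\E_\theta\bar\mu(W)$ for almost every $\theta\in(-1,1)$. The set of $\theta$ with $\E_\theta|\delta|<\infty$ is an interval, and both sides are continuous in its interior. So the equality holds on all of $(-1,1)$.

By Lemma \ref{entire}, $\bar\mu$ has an entire extension. Since $\bar\mu(w)=w+(\log\bar m_\nu)'(w)/(1+c)$, so does $\log\bar m_\nu$. This contradicts Lemma \ref{zero}, applied to $\nu$ and Lebesgue measure, because $\nu$ is not of Gaussian type. The claim follows.

Rescale $f$ so that $|f|\le1$ and $\Delta=\Delta(f)>0$, and put $\gamma=\Delta^2/25$. Then $\E\bar f(X)^2\le\gamma$, and
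\begin{equation}\label{inside}
\E[f(\theta)\theta]=\E[\bar f(X)X]\le(4\gamma/3)^{1/2}<\Delta/2 .
\end{equation}

\emph{Step 2: the choice of $a$.} Let $q_a$ be the one-dimensional predictive density for the uniform prior on $[-a,a]$. Let $\bar R_a$ be its risk averaged over $\nu$. Since $q_1$ is the conditional density of $Y$ given $X$,
\[
\bar R_a-\bar R_1=\E\,\mathrm{KL}\{q_1(\cdot|X)\,\|\,q_a(\cdot|X)\}.
\]
This is positive for $a>1$, because the two posteriors differ and Gaussian convolution is injective. By data processing, it is at most the expectation of minus the log posterior probability of $[-1,1]$ under the wider prior. That expectation tends to zero as $a\downarrow1$, by dominated convergence. Fix $a>1$ with
\[
0<\varepsilon:=\bar R_a-\bar R_1<\Delta^2/64 .
\]

\emph{Step 3: the polytope and the two priors.} Let $u_1,\ldots,u_n$ be independent and uniform on $\{-1,1\}^d$, where $n=\lceil e^{2\gamma d}\rceil$. We call them the code. Put
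\[
K=\{\vartheta\in[-1,1]^d:\ u_j\cdot\vartheta\le\Delta d/2\ \text{ for }j=1,\ldots,n\}.
\]
This set contains a neighbourhood of the origin. Under $\mu_0$, let $\theta\sim\nu^{\otimes d}$, independently of the code. Under $\mu_1$, draw $j^*$ uniformly from $\{1,\ldots,n\}$, and draw the $\theta_i$ independently from $(1+u_{j^*i}f)\nu$. Until the last step, probabilities include the randomness of the code. Under both hypotheses, the marginal law of $\theta$ is then $\nu^{\otimes d}$.

If $u_j$ is independent of $\theta$, Hoeffding's inequality gives $\Pr(u_j\cdot\theta>\Delta d/2)\le e^{-\Delta^2d/8}$. We have $ne^{-\Delta^2d/8}\to0$. Under $\mu_1$, this applies to every $j\ne j^*$, while $u_{j^*}\cdot\theta/d\to\E[f(\theta)\theta]$ in probability. By (\ref{inside}), $\Pr(\theta\in K)\to1$ under both hypotheses.

Given the code, the likelihood ratio of the data is
\[
\frac{\dd Q_1}{\dd Q_0}(X)=\frac1n\sum_{j=1}^n\prod_{i=1}^d\{1+u_{ji}\bar f(X_i)\}.
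\]
Under $\mu_0$ and given $X$, the $n$ terms are independent, with mean one and second moment $\prod_i\{1+\bar f(X_i)^2\}$. The variance of the ratio is therefore at most $(1+\gamma)^d/n\le e^{-\gamma d}$. Hence the expectation of $\mathrm{TV}(Q_0,Q_1)$ over the code tends to zero.

\emph{Step 4: the losses.} Let $L_0$ be the loss for the prior $\nu^{\otimes d}$. Let $p_X$ and $p_W$ be the posterior probabilities of $K$ under that prior, given $X$ and given $W$, respectively. Restricting the prior to $K$ multiplies the predictive density by $p_W/p_X$. So
\begin{equation}\label{loss}
L_1=L_0+\E[-\log p_W\,|\,\theta,X,\text{code}]+\log p_X .
\end{equation}
By the law of large numbers, $L_0/d\to\bar R_1$ and $L_2/d\to\bar R_a$ in probability under both hypotheses.

Under $\mu_0$, $\E(1-p_X)=\Pr(\theta\notin K)\to0$, so $\log p_X\to0$ in probability. The same holds under $\mu_1$, because $p_X$ is a function of the code and $X$, whose joint laws under the two hypotheses are asymptotically equal in total variation.

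Under $\mu_0$, $p_W$ is the true conditional probability of $\{\theta\in K\}$ given $W$ and the code. Hence
\[
\E[-1\{\theta\in K\}\log p_W]=\E[-p_W\log p_W]\le1/e .
\]
Since $\Pr(\theta\in K)\to1$, the middle term of (\ref{loss}) is bounded in probability. Thus $Z/d\to-\varepsilon$ in probability under $\mu_0$.

Under $\mu_1$, the variables $u_{j^*i}\bar\mu(W_i)$ are i.i.d.\ with mean $\Delta$. So $\sum_iu_{j^*i}\bar\mu(W_i)\ge3\Delta d/4$ with probability tending to one. Given $W$, the posterior under $\nu^{\otimes d}$ has independent coordinates in $[-1,1]$, with means $\bar\mu(W_i)$. On the event just described, Hoeffding's inequality applied to the constraint with index $j^*$ gives $p_W\le e^{-\Delta^2d/32}$. Since $-\log p_W\ge0$ always, the middle term of (\ref{loss}) is at least $\{1-o_P(1)\}\Delta^2d/32$. Thus, under $\mu_1$,
\[
Z/d\ge\Delta^2/32-\varepsilon-o_P(1)\ge\varepsilon-o_P(1).
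\]

\emph{Step 5: fixing the code.} Since $Z/d$ is bounded, Steps 3 and 4 show that the expectation over the code of
\[
\mu_0(K^c)+\mu_1(K^c)+\mathrm{TV}(Q_0,Q_1)+\E_0(Z/d+\varepsilon)_++\E_1(\varepsilon-Z/d)_+
\]
tends to zero. For each $d$, fix a code at which this sum is at most its expectation, and let $K_d$ be the corresponding polytope. Lemma \ref{lecam} with $z_d=0$ and $\kappa_d=\varepsilon d$ proves the theorem with $\kappa=\varepsilon/3$.
\end{proof}

\end{document}
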